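# Distance one surgeries from L(n,1) to lens spaces of order at most n

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every n we determine all lens spaces L(p,q) with 1 ≤ p ≤ n that arise by a distance one surgery on a knot in L(n,1). This completes the classification of distance one surgeries between the lens spaces L(n,1) and L(s,1), and of band surgeries between the torus links T(2,n) and T(2,s). In particular, none of the four cases left open by Wu and Yang occurs.

## 1. Introduction

Manifolds are oriented and diffeomorphisms preserve orientation. The lens space L(p,q) is p/q-surgery on the unknot, and its *order* is |p|. A surgery has *distance one* if its slope meets the meridian once. Being related by such a surgery is symmetric, and is preserved by reversing both orientations. So when comparing L(n,1) and L(s,1) we may assume n ≥ |s|.

### Previous results

Lidman, Moore and Vazquez [LMV] proved that L(s,1) arises by a distance one surgery on L(3,1) exactly when s ∈ {−6, ±1, ±2, 3, 4, 7}.

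The best result for general n is due to Wu and Yang [WY, Theorem 1.1]. For n ≥ |s| > 0, a distance one surgery from L(n,1) to L(s,1) can exist only if

(∗) s ∈ {±1, n, n−1, n−4}, or (n,s) ∈ {(3,−2), (5,−5), (6,−2), (6,−3)},

or if (n,s) is one of

(9,−5), (9,−9), (10,−10), (14,−10).

The cases (∗) are realized, and the last four are left open in [WY].

The case s = −n is related to band surgeries from T(2,n) to its mirror image. Zeković [Z] found one for n = 5. Moore–Vazquez [MV] and Livingston [Li] excluded all other odd n ≥ 3 except n = 9. (An exclusion of n = 9 was claimed in arXiv:2108.06199 and arXiv:2311.08676. The second now carries an erratum, and the later paper [WY] lists the case as open.) Wang [Wan] has applied the method of [WY] to targets L(p,2).

### New results

We settle the open cases, and we also drop the assumption that the target has q = 1.

**Theorem 1.** Let Y′ be a lens space of order p, with 1 ≤ p ≤ n. Then Y′ is obtained by a distance one surgery on a knot in L(n,1) if and only if it is one of the following:

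- (a) S³, L(n,1), L(n−1,1) for n ≥ 2, or L(n−4,1) for n ≥ 5;
- (b) L(2n−9,2) for n = 6, 7, 8, 9;
- (c) L(5,4) for n = 5, L(7,2) for n = 7, or L(8,3) for n = 8.

Each of these is realized by the lift of a band surgery from T(2,n) to a two-bridge link. If n ≥ 3 and Y′ = L(n−1,1), the knot is the core of a Heegaard solid torus.

Thus Theorem 1 also lists all two-bridge links with determinant between 1 and n that are one band surgery away from T(2,n).

**Corollary 2.** For n ≥ |s| > 0, the following are equivalent:

1. L(s,1) is obtained from L(n,1) by a distance one surgery.
2. T(2,s) is obtained from T(2,n) by a band surgery.
3. Condition (∗) holds.

In particular, for n ≥ 3, the link T(2,n) has a band surgery to its mirror image if and only if n = 5.

The main new tool is a genus constraint for knots in L(n,1) with L-space surgeries (Theorem 6), which holds for surgeries of any order. It comes from the Euler class of a tight contact structure, and it eliminates (9,−5). The other three open cases are eliminated by a bound on Casson–Gordon invariants (Lemma 4). We do not use the classification results of [LMV] or [WY].

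Several ideas have precedents. Section 3 follows the gluing method of Lisca and Greene [Gr]. Casson–Gordon invariants were applied to bandings in [Li]. Tange [Ta] used tightness to obstruct L-space surgeries in homology spheres. Hedden and Plamenevskaya [HP] proved tightness for knots in lens spaces with S³ surgeries.

## 2. Setup and constructions

Present Y = L(n,1) as n-surgery on an unknot U. A framed knot K ⊂ Y is given by a knot in S³ − U with an integer framing c. Let k = lk(K,U). After sliding K over U and possibly reversing K, we have

0 ≤ k ≤ n/2.

Let Y′ be the result of the surgery, and let W be the 2-handle cobordism from Y to Y′. The linking matrix has rows (n,k) and (k,c). Hence

p = |H₁(Y′)| = |nc − k²| and H₁(W) = ℤ/gcd(n,k).

We call the surgery *positive* or *negative* according to the sign of nc − k². This sign is the signature of W. We call K *primitive* if gcd(n,k) = 1.

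For p > q > 0, write p/q = [a₁,…,a_r] = a₁ − 1/(a₂ − ⋯) with all aᵢ ≥ 2. Then L(p,q) is surgery on a linear chain of unknots with framings aᵢ. It bounds the corresponding positive definite plumbing P(p,q).

### The model knots

For 1 ≤ k ≤ n/2, let K_k be the curve (k,1) = kμ_U + λ_U on the Heegaard torus ∂N(U). Then U ∪ K_k is the torus link T(2,2k), and the Heegaard torus gives K_k the framing k.

The curve K_k meets the meridians (0,1) and (n,1) of the two solid tori k and n−k times. So its exterior has group ⟨x,y | x^k = y^{n−k}⟩. If gcd(n,k) = 1, its Alexander polynomial is therefore that of the torus knot T(k,n−k).

Surgery on K_k with framing k ± 1 changes the gluing of the solid tori by a Dehn twist along K_k. The two twists replace the slope (n,1) by (n,1) ± (n−k)(k,1). Suppose p = k(n−k) − n > 0. Comparing orders of H₁ shows that the framing k−1 gives the slope

(n,1) − (n−k)(k,1) = −(p, n−k−1).

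Since (k−1)(n−k−1) = p+1, we have L(p,n−k−1) = L(p,k−1). Thus

(1) surgery on K_k with framing k−1 gives L(k(n−k) − n, k−1).

### Realizing the list

- A split unknot with framing 1 gives L(n,1).
- A meridian of U with framing 0 or 1 gives S³ or L(n−1,1).
- Formula (1) with k = 2 gives L(n−4,1). With k = 3 it gives L(2n−9,2). With (n,k) = (8,4) it gives L(8,3).
- Let U ∪ K be the Whitehead link, with chirality and framing ±1 chosen so that blowing down K turns U into the right-handed trefoil. Then Y′ is n-surgery on that trefoil. By Moser [Mo], this is L(5,4) for n = 5 and L(7,4) = L(7,2) for n = 7.

All these links U ∪ K are strongly invertible. By the Montesinos trick, Y and Y′ are the double branched covers of two links in S³ related by a band surgery. A lens space is the double branched cover of only one link in S³, namely the corresponding two-bridge link [HR]. This proves the existence statements of Theorem 1.

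For the converse we may assume **Y′ = L(p,q) with 2 ≤ p ≤ n and 0 < q < p**. This assumption is in force in Sections 3, 4 and 6.

## 3. Negative surgeries

**Proposition 3.** If the surgery is negative, then Y′ = L(n,1).

*Proof.* The manifold Y bounds the negative definite linear plumbing P₀ of n−1 spheres of square −2. Put Z = P₀ ∪ W and P = P(p,q). Then X = Z ∪ (−P) is closed and negative definite. Reverse the sign of its intersection form. By Donaldson's theorem [D], H₂(X) is the standard lattice ℤ^{n+r}.

Both Z and P are built from a ball and 2-handles. Therefore H₂(X,Z) ≅ H²(P) and H₂(X,P) ≅ H²(Z) are free. It follows that H₂(Z) and H₂(P) are primitive sublattices, and each is the orthogonal complement of the other.

The root lattice A_{n−1} = H₂(P₀) is a direct summand of the group H₂(Z), so it is also primitive. Up to automorphism, an embedding of A_{n−1} in a standard lattice sends the simple roots to e₁−e₂, …, e_{n−1}−e_n. The only exception is the index two embedding of A₃ in ℤ³, which is not primitive. So A_{n−1} is the set of vectors with coordinate sum zero in the first factor of ℤⁿ ⊕ ℤ^r.

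The lattice H₂(Z) is spanned by A_{n−1} and one further vector (z,z′) ∈ ℤⁿ ⊕ ℤ^r. Let l be the coordinate sum of z. Projecting orthogonally to A_{n−1} gives

p = det H₂(Z) = n(l²/n + |z′|²) = l² + n|z′|².

If z′ = 0, then H₂(Z) is a primitive rank n sublattice of ℤⁿ. This gives p = 1, contrary to assumption.

So p ≤ n forces l = 0, |z′| = 1 and p = n. The orthogonal complement of H₂(Z) is then ⟨e₁+⋯+e_n⟩ ⊕ ℤ^{r−1}. But H₂(P) has no vector of norm 1, because all aᵢ ≥ 2. Hence r = 1 and Y′ = L(n,1). ∎

## 4. Positive surgeries on non-primitive knots

Let σ(N,χ) be the Casson–Gordon invariant of a closed 3-manifold N with a finite order character χ: H₁(N) → U(1). We use the sign convention of [CF]. If N = ∂V and χ extends over V, then

σ(N,χ) = sign_χ(V) − sign(V),

where sign_χ is the signature with coefficients twisted by χ. The invariant is additive under connected sum.

Let V be a cobordism from N₀ to N₁ consisting of one 2-handle, with sign(V) = 1. Let χ be a finite order character of H₁(V). The twisted intersection form factors through H₂(V,N₀;ℂ_χ) ≅ ℂ, so |sign_χ(V)| ≤ 1. Hence

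(2) σ(N₁,χ) ≤ σ(N₀,χ).

If N₀ and N₁ are lens spaces, their twisted H₁ and H₂ vanish, since they are finitely covered by S³. The twisted form is then nondegenerate of rank one, and

(3) σ(N₀,χ) − σ(N₁,χ) ∈ {0, 2}.

Define the *weight* of L(p,q) by

w = 2 + Σ(aᵢ − 2).

For a prime ν, let β be the maximum of x(1−x) over x ∈ {1/ν, …, (ν−1)/ν}. Then 2/9 ≤ β ≤ 1/4.

**Lemma 4.** Let χ be a character of H₁(L(p,q)) of prime order ν. Then

σ(L(p,q),χ) + 1 ≤ 2βw.

If q = 1 and χ sends the meridian of the unknot to exp(2πix) with 0 < x < 1, then σ(L(p,1),χ) + 1 = 2p·x(1−x).

*Proof.* Orient the chain so that adjacent components have linking number −1, and let Λ be its linking matrix. Let χ send the j-th meridian to exp(2πix_j), with 0 ≤ x_j < 1. We use induction on r.

*Case 1: all x_j are nonzero.* The surgery formula of Cimasoni and Florens [CF, Theorem 6.7] reads

σ = σ_L − Σ_{i<j} Λ_{ij} − sign Λ + 2 Σ_{i,j} (1−x_i) x_j Λ_{ij}.

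Here σ_L is a value of the multivariable signature of the chain, which is the signature of a form on H₁ of a C-complex. The chain bounds a contractible C-complex made of clasped discs, so σ_L = 0. Also Σ_{i<j} Λ_{ij} = −(r−1) and sign Λ = r.

Let v_j ≤ 2 be the number of neighbours of the j-th component. The identity

(1−x)y + (1−y)x = x(1−x) + y(1−y) + (x−y)²

turns the formula into

σ + 1 = 2 Σ_j (a_j − v_j) x_j(1−x_j) − 2 Σ_{j<r} (x_j − x_{j+1})².

The numbers a_j − v_j are nonnegative and sum to w. This gives the inequality. For r = 1 it gives the stated equality.

*Case 2: some x_j = 0.* Each end meridian generates H₁(L(p,q)), so x₁ and x_r are nonzero and 1 < j < r. Deleting the j-th component leaves a connected sum L′ # L″ of lens spaces, whose weights satisfy w′ + w″ ≤ w + 2.

Reattaching that component is a 2-handle cobordism of signature 1 from L′ # L″ to L(p,q). Since x_j = 0, the character extends over it. The extension is nontrivial on both L′ and L″. By (2) and induction,

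σ + 1 ≤ 2β(w′+w″) − 1 ≤ 2βw + 4β − 1 ≤ 2βw. ∎

**Proposition 5.** If the surgery is positive and gcd(n,k) > 1, then Y′ is listed in Theorem 1.

*Proof.* Let ν be a prime dividing gcd(n,k). It also divides p = nc − k². Choose a character χ of H₁(W) of order ν whose value exp(2πix) on μ_U satisfies x(1−x) = β. Its restriction to Y′ is nontrivial, because H₁(Y′) → H₁(W) is onto. By (3) and Lemma 4,

(4) 2βn − (σ(Y′,χ) + 1) ∈ {0, 2}.

Let w be the weight of Y′. Lemma 4 now gives n − w ≤ 1/β ≤ 9/2, so

(5) n ≤ w + 4.

*Suppose q = 1.* Then w = p, so n − p is a multiple of ν between 0 and 4. If n − p is 2 or 3, then ν = n − p, and x(1−x) = β for every character of order ν. The left side of (4) is then 2β(n−p), which equals 1 or 4/3. This is impossible, so p = n or p = n−4.

*Suppose q ≠ 1*, so that r ≥ 2. We claim that p ≥ 2w − 1. If all aᵢ = 2, then p = r+1 ≥ 3 and w = 2. Increasing one aᵢ by 1 increases w by 1. It increases p by the determinant of the chain with that component deleted, which is at least 2. This proves the claim.

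With (5) we get n ≥ p ≥ 2n − 9, so n ≤ 9. We also have w ≥ p − 4. The lens spaces with q ≠ 1, p ≤ 9 and w ≥ p − 4 are:

| w | lens spaces |
|---|---|
| 2 | L(3,2), L(4,3), L(5,4), L(6,5) |
| 3 | L(5,2), L(7,3) |
| 4 | L(7,2), L(8,3) |
| 5 | L(9,2) |

If k = 0, then c = 1 and p = n. So Y′ has the linking form of L(n,1), and q is a square modulo p. This leaves L(5,4) and L(7,2), as in (c).

If k > 0, the congruence p ≡ −k² (mod n) leaves six triples (n,k,p).

- (4,2,4): here c = 2 and H₁(Y′) = (ℤ/2)², which is not cyclic.
- (6,2,2): the table has no lens space of order 2.
- (8,2,4): the only candidate is L(4,3), which violates (5).
- (6,3,3), (8,4,8), (9,3,9): the table gives L(3,2), L(8,3), L(9,2) respectively, and these are listed in Theorem 1. ∎

## 5. A constraint from contact geometry

In this section K is primitive and p = nc − k² is positive, of any size. Let M be the exterior of K, let μ be its meridian, and let λ be the surgery slope.

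The group H₁(M) is generated by μ_U and μ, with the relation nμ_U + kμ = 0. So H₁(M) = ℤ, with a generator m such that

μ = n·m and λ = cμ + kμ_U = p·m.

In particular m generates H₁(Y) = ℤ/n, and [K] = p·m there. The slope ℓ = nλ − pμ is null-homologous in M.

**Theorem 6.** Suppose that Y′ is an L-space, and that M is irreducible and not a solid torus. Then M fibres over the circle. The fibre has connected boundary, and its genus g ≥ 1 satisfies

2g − 1 ≡ p (mod n) and k(n−k) − n ≤ 2g − 1 ≤ p.

We use the following results of J. and S. Rasmussen [RR, Propositions 1.3 and 1.4, Theorem 1.6, Corollary 2.3]. They apply because M has two L-space fillings and incompressible boundary. Normalize the Alexander polynomial Δ ∈ ℤ[t] of M by Δ(0) ≠ 0 and Δ(1) = 1.

- **(R1)** Every coefficient of the series Δ(t)/(1−t) is 0 or 1. Let S be the set of exponents with coefficient 1.
- **(R2)** If Δ is monic, then M fibres over the circle.
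- **(R3)** Let D = {x − y : x ∉ S, y ∈ S, x > y}. If D is nonempty, the L-space slopes form a closed interval. No slope in the interior of this interval has homology class j·m with j ∈ D.

*Proof of Theorem 6.*

**Step 1: fibring.** By (R1), Δ(0) = 1. By symmetry Δ is monic, so M fibres. The fibre F has connected boundary because H₁(∂M) → H₁(M) is onto. Its genus g is at least 1, and deg Δ = 2g. Orient F so that m·F = 1. Then ∂F runs n times positively along K.

So K is the binding of a rational open book on Y. By Baker, Etnyre and Van Horn-Morris [BEV], this open book supports a contact structure ξ, unique up to isotopy.

**Step 2: ξ is tight.** We adapt an argument of Ozsváth and Szabó [OS2, §3], with coefficients in 𝔽 = ℤ/2.

Since H₁(M) = ℤ, the top Alexander grading of the knot Floer homology of K lies in a single Spinᶜ structure on Y. Let C be a reduced model of CFK^∞(Y,K) in that Spinᶜ structure. Shift its Alexander filtration so that the top group is T = C{i = 0, j = 0}. Then C is supported in j ≤ i. Put G = C{i = 0, j < 0}. In this step U denotes the usual variable of CFK^∞.

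Two complexes have one-dimensional homology.

- The complex C{i = 0} does, because Y is an L-space. It has subcomplex G and quotient T.
- The large surgery complex Â = C{max(i, j+1) = 0} does, because K has a positive L-space surgery. This is [BBCW, Lemma 6.7]; see also [LMV, §4.2]. It has subcomplex UT and quotient G.

Let v: T → H(G) and h: H(G) → UT ≅ T be the two connecting maps. Put a = dim T ≥ 1 and b = dim H(G). Then v and h both have rank (a+b−1)/2.

The complex C{−1 ≤ i ≤ 0} has a filtration with successive quotients T, G, UT, UG. The first differential of its spectral sequence consists of the maps v, h, v. Hence hv = 0 and vh = 0. These give a+b−1 ≤ b and a+b−1 ≤ a. Since a+b is odd, we get a = 1 and b = 0.

So the projection of the hat Floer complex of Y onto its top filtration quotient is nonzero on homology. Dually, the inclusion of the bottom filtered subcomplex into the hat Floer complex of −Y is nonzero on homology. Hedden and Plamenevskaya [HP, Theorem 1.1] prove that the homology of this subcomplex is 𝔽, and that its generator maps to the contact invariant c(ξ). Thus c(ξ) ≠ 0, and ξ is tight [OS3].

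**Step 3: the Euler class.** By Giroux and Honda [Gi, Ho], the result of −[b₁,…,b_s]-surgery on the unknot, with all bᵢ ≥ 2, carries exactly ∏(bᵢ−1) positive tight contact structures. Our Y is −n/(n−1)-surgery, and n/(n−1) = [2,…,2]. So Y carries exactly one.

That structure is the quotient of the standard structure on S³ by ℤ/n ⊂ SU(2). The standard structure has an SU(2)-invariant trivialization. Therefore e(ξ) = 0.

We now compute e(ξ) from the open book. In the standard model of ξ, the binding K is positively transverse to ξ, and the Reeb field is positively transverse to the pages. Near K, the radial field r∂_r is tangent both to ξ and to the pages.

On N(K), the field r∂_r is a section of ξ that vanishes along K with multiplicity +1. Over M, projection along the Reeb field identifies ξ with the oriented tangent bundle of the pages. Extend the section generically over M. Along ∂F it is normal to ∂F in F. By Poincaré–Hopf, its zero set in M meets F algebraically 1 − 2g times, so it represents (1−2g)m. Hence

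PD e(ξ) = [K] + (1−2g)m = (p + 1 − 2g)m in H₁(Y).

Since e(ξ) = 0, we obtain 2g − 1 ≡ p (mod n).

**Step 4: the upper bound.** We have 0 ∈ S. The coefficient of t^{2g−1} in Δ(t)/(1−t) is Δ(1) − 1 = 0. So 2g − 1 ∈ D.

The interval of L-space slopes contains μ and λ, but not ℓ = nλ − pμ. It therefore contains λ + jμ in its interior for every j ≥ 1. By (R3), 2g − 1 ≠ p + jn for all j ≥ 1. With Step 3, this gives 2g − 1 ≤ p.

**Step 5: the lower bound.** The rational genus bound of Ni and Wu [NW, Theorem 1.1], applied to F, says that

1 + (2g−1)/n ≥ max_𝔰 ( d(Y, 𝔰 + PD[K]) − d(Y,𝔰) ).

In the standard labelling, d(L(n,1),i) = ((2i−n)² − n)/(4n) for 0 ≤ i ≤ n [OS1, Proposition 4.8]. Adding PD[K] changes i by ±k modulo n. So the maximum is at least

d(Y,0) − d(Y,k) = k(n−k)/n.

This gives 2g − 1 ≥ k(n−k) − n. ∎

## 6. Positive surgeries on primitive knots

We return to Y′ = L(p,q) with 2 ≤ p ≤ n.

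**Proposition 7.** Suppose the surgery is positive and K is primitive. Then one of the following holds:

- K is the core of a Heegaard solid torus and Y′ = L(n−1,1);
- Y′ = L(n−4,1);
- n ∈ {7,8} and Y′ = L(2n−9,2).

*Proof.* Here gcd(n,p) = 1, so p < n and n ≥ 3. A closed connected summand of M would be a summand of two lens spaces of coprime orders, so it would be S³. Hence M is irreducible.

Suppose M is a solid torus. By uniqueness of genus one Heegaard splittings [Bo], K is isotopic to a meridian of U. Then 0 < nc − 1 < n gives c = 1, and Y′ = L(n−1,1).

Otherwise Theorem 6 applies. Since 1 ≤ 2g − 1 ≤ p < n and 2g − 1 ≡ p (mod n), we have

(6) 2g − 1 = p.

We compare K with the model K_k, given the same framing c. From now on let Δ and Δ₀ be the Alexander polynomials of the exteriors of K and K_k, normalized to be symmetric with value 1 at t = 1. Their top exponents are g and g₀ = (k−1)(n−k−1)/2. Since 2g₀ − 1 = k(n−k) − n, Theorem 6 and (6) give

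(7) g₀ ≤ g ≤ n/2.

*Claim: Δ = Δ₀.* We use the gluing formula for Reidemeister torsion [Tu]. For each n-th root of unity ζ ≠ 1, the torsion of Y at the character m ↦ ζ is the nonzero number

Δ(ζ) / ((ζ−1)(ζ^p−1)).

This holds up to a factor ±ζ^j whose sign and exponent do not depend on ζ. The class m ∈ H₁(Y) is determined by p·m = [K], so it is the same for K and K_k. Hence, for some integers j and u,

Δ = ±t^j Δ₀ + u(1 + t + ⋯ + t^{n−1}) in ℤ[t]/(tⁿ−1).

Setting t = 1 and using n ≥ 3 shows that u = 0 and the sign is +. Symmetry then gives t^{2j}Δ₀ = Δ₀. Evaluating at a primitive n-th root of unity gives 2j ≡ 0 (mod n).

Suppose n is even, and reduce a symmetric Laurent polynomial with value 1 at t = 1 modulo tⁿ−1. The result has an odd coefficient at t⁰ and an even coefficient at t^{n/2}. This rules out j ≡ n/2.

So Δ ≡ Δ₀ modulo tⁿ−1. A symmetric Laurent polynomial with exponents in [−n/2, n/2] is determined by this reduction. By (7), the claim follows.

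In particular g = g₀. By (6), p = k(n−k) − n, so c = k − 1. Since g₀ ≥ 1, we have k ≥ 2. The inequality p < n becomes

(k−2)(n−k−2) < 4.

As k ≤ n/2 and gcd(n,k) = 1, either k = 2, or k = 3 and n ∈ {7,8}.

It remains to find q. Walker's surgery formula [Wal] expresses the difference of the Casson–Walker invariants of Y′ and Y in terms of Δ″(1) and the classes μ, λ, ℓ ∈ H₁(∂M). These data agree for K and K_k. By (1), L(p,q) and L(p,k−1) therefore have the same Casson–Walker invariant.

The Casson–Walker invariant of L(p,q) is a fixed nonzero multiple of the Dedekind sum

s(q,p) = (1/4p) Σ_{j=1}^{p−1} cot(πj/p) cot(πqj/p).

Hence s(q,p) = s(k−1,p).

- If k = 2, then p = n−4. Equality in the Cauchy–Schwarz inequality gives cot(πq/p) = cot(π/p), so q = 1.
- If (n,k) = (7,3), then p = 5. The values of 5·s(q,5) for q = 1,…,4 are 1, 0, 0, −1. So q ∈ {2,3} and Y′ = L(5,2).
- If (n,k) = (8,3), then p = 7. The values of 14·s(q,7) for q = 1,…,6 are 5, 1, −1, 1, −1, −5. So q ∈ {2,4} and Y′ = L(7,2). ∎

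## 7. Proofs of the main results

*Proof of Theorem 1.* Section 2 realizes every listed lens space by the lift of a band surgery. Propositions 3, 5 and 7 show that no others occur.

Suppose n ≥ 3 and Y′ = L(n−1,1). The surgery is positive by Proposition 3. The knot is primitive, since gcd(n,k) divides both n and n−1. Only the first alternative of Proposition 7 gives L(n−1,1), so K is a core. ∎

*Proof of Corollary 2.* Band surgeries lift to distance one surgeries, so statements 1 and 2 are equivalent by Theorem 1. It remains to read off which L(s,1) appear in its list.

- For s = ±1 we get S³, which always appears.
- For s ≥ 2 we get exactly s = n, n−1, n−4.
- For s = −2 we have L(−2,1) = L(2,1), which appears exactly for n = 2, 3, 6. The case n = 2 is s = n−4.
- For s = −p ≤ −3 we have L(s,1) = L(p,p−1). This appears only as L(3,2) with n = 6 and as L(5,4) with n = 5.

Together these are the cases (∗). ∎
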